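\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{Proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bfseries Counting the rectangles of a Markov partition}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

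\begin{abstract}
Let $A$ be a hyperbolic automorphism of $\T^n$ with $u$ expanding eigenvalues.
We call it {\it non-resonant} if the determinant gives the only multiplicative
relation between its eigenvalues. We prove that every Markov partition of such
an automorphism has at least $\binom nu$ rectangles, and that in the case of
equality the connectivity matrix is conjugate over $\Q$ to $\pm\wedge^uA$.
The bound is attained by a power of $A$, in one exceptional case on a finite
cover. It holds also for the number of states of any Markov chain which codes
the Haar measure continuously. In particular a mixing shift of finite type with
the entropy of $A$ need not factor onto $A$.
\end{abstract}

\section{Introduction}

A Markov partition turns a hyperbolic toral automorphism into a Markov chain
with finitely many states. The first such partitions were built on $\T^2$ by
Berg, \cite{Be}, and by Adler and Weiss, \cite{A-W}. Sinai, \cite{Si}, and
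Bowen, \cite{Bo1}, proved that they exist in every dimension. Their method says
little about the number of rectangles, and already on $\T^3$ the rectangles
cannot have piecewise smooth boundaries, \cite{Bo2}.

In dimension two the smallest partitions are well understood. Two
parallelograms suffice, and their connectivity matrix is conjugate to the
automorphism, up to sign and transposition. Siemaszko and Wojtkowski,
\cite{S-W}, named these {\it Berg partitions} and classified them. We ask what
takes their place on $\T^n$. How few rectangles can a Markov partition have, and
what is its connectivity matrix then? We assume nothing about the shapes of the
rectangles.

The answer comes from a restriction on the spectrum. Let $\log\lambda$ be the
entropy of the automorphism $A$, and suppose that all powers of $A$ are
irreducible. Choose any $j$ of its expanding eigenvalues $\mu_1,\dots,\mu_j$, and
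any $j$ of its contracting eigenvalues $\nu_1,\dots,\nu_j$. We prove
(Theorem~\ref{spectrum}) that the connectivity matrix of {\it every} Markov
partition has an eigenvalue
\[
\lambda\,\frac{\nu_1^{b_1}\cdots\nu_j^{b_j}}{\mu_1^{a_1}\cdots\mu_j^{a_j}}
\]
with positive integer exponents. For non-resonant $A$ these numbers are all
different, so there are at least $\binom nu$ rectangles (Theorem~\ref{binomial}).
If there are exactly $\binom nu$, the connectivity matrix is conjugate over $\Q$
to $\pm\wedge^uA$ (Theorem~\ref{rigid}). Such partitions exist for all large even
powers of $A$, except possibly when $n\geq4$ and $\lambda$ is quadratic. In that
case we get them on a finite cover (Theorem~\ref{exact}). Non-resonance holds,
for example, for every irreducible hyperbolic automorphism in prime dimension.
If we only know that all powers are irreducible, there are still at least $n$
rectangles (Theorem~\ref{linear}).

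The lower bounds do not use the integrality of the connectivity matrix. They hold
for any finite Markov chain, of any entropy, which is mapped continuously and
equivariantly onto the Haar measure. In the last Section we apply this to shifts
of finite type and to Bernoulli schemes, and we give examples.

Let us compare these results with earlier ones. For partitions of $\T^2$ into two
parallelograms the connectivity matrices were found by Snavely, \cite{Sn}; see
also \cite{Ad}, \cite{A-K-K} and \cite{S-W}. Manning, \cite{M}, constructed
partitions of $\T^n$ with $\binom nu$ rectangles when $\wedge^uA$ is nonnegative,
which he obtained for a power of $A$ under a condition on the Galois group. The
construction in Section~\ref{construction} is a version of his theorem, and our
main contribution is the converse. The only earlier lower bound known to us is
the algebraic degree of $\lambda$. It equals $\binom nu$ when the Galois group is
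large, and then our bound is new for Markov chains but not for partitions. For
other non-resonant automorphisms the degree can be $n$, or even $2$. Kitchens,
\cite{K}, showed that the spectrum restricts equal entropy factor maps between
shifts of finite type. This does not apply here, since a coding of the torus
need not pass through a given Markov partition.

Our proof attaches to a partition a vector bundle on a punctured formal
neighborhood of the trivial character, using a theorem of Bergman, \cite{Bg}.
The binomial coefficient then appears for the same reason as in the bounds of
Charalambous, \cite{Ch}, and Santoni, \cite{Sa}, for the Betti numbers of
multigraded modules. We do not determine the least number of rectangles for
resonant automorphisms, nor without passing to a power.

\section{Markov partitions and Markov decompositions}

Let $\T^n=\R^n/L$, and let $A$ be a hyperbolic automorphism of the lattice $L$.
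We write $\R^n=E^u\oplus E^s$, with the projections $\pi_u,\pi_s$ and the
dimensions $u,s$. Both projections are injective on $L$. We normalize the
volumes so that $\T^n$ has volume $1$, and we put
\[
\det (A|E^u)=\epsilon\lambda,\qquad \lambda>1,\quad\epsilon=\pm1 .
\]

\begin{definition}\rm\label{partition}
A {\it Markov partition} with $N$ rectangles consists of compact sets
$U_i\subset E^u$ and $S_i\subset E^s$ of positive volume, $1\le i\le N$, and a
finite directed graph on $\{1,\dots,N\}$ whose edges carry vectors $d_e\in L$.
We require that the $L$-translates of the rectangles $U_i\times S_i$ tile $\R^n$,
and that
\[
AU_i=\bigcup_{e:i\to j}(U_j+\pi_ud_e),\qquad
S_j=\bigcup_{e:i\to j}(AS_i-\pi_sd_e).
\]
In the tiling and in both unions the overlaps have volume zero. The entry
$C_{ij}$ of the {\it connectivity matrix} $C$ is the number of edges from $i$
to $j$.
\end{definition}

These are the covering and packing conditions of \cite{S-W}. They are satisfied
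by Berg partitions and by the partitions of Sinai and Bowen. For the lower
bounds we need much less.

\begin{definition}\rm\label{decomposition}
A {\it Markov decomposition} with $N$ states consists of a finite directed graph
on $\{1,\dots,N\}$ whose edges carry vectors $d_e\in L$ and weights $p_e>0$,
probability measures $\alpha_i$ on $E^u$, and finite measures $\beta_i$ on $E^s$.
We require that the measures have compact supports, and that

(a) $\sum_i\alpha_i\times\beta_i$ projects to the Haar measure of $\T^n$,

(b) $A_*\alpha_i=\sum_{e:i\to j}p_e\,(\alpha_j+\pi_ud_e)$, where $\alpha+z$ is
the translate of $\alpha$ by $z$.

\noindent
The {\it transition matrix} $P$ is the stochastic matrix
$P_{ij}=\sum_{e:i\to j}p_e$.
\end{definition}

A Markov partition gives a Markov decomposition. We take for $\alpha_i$ the
normalized volume on $U_i$, for $\beta_i$ the volume on $S_i$ multiplied by
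$|U_i|$, and $p_e=|U_j|/(\lambda|U_i|)$. Then $C$ is conjugate to $\lambda P$.

There is a second source of decompositions. Consider a stationary Markov chain
on the edges of a finite graph, with the space of two-sided paths $\Sigma$ and
the shift $\sigma$. A {\it coding} is a continuous map $h:\Sigma\to\T^n$ with
$h\sigma=Ah$ which takes the law of the chain to the Haar measure.

\begin{proposition}\label{coding}
A coding gives a Markov decomposition whose transition matrix has the same
nonzero eigenvalues as that of the chain, with the same multiplicities.
\end{proposition}
\begin{Proof}
Since $\Sigma$ is compact and totally disconnected, $h$ has a continuous lift
$\tilde h:\Sigma\to\R^n$. The function $d=A\tilde h-\tilde h\sigma$ is continuous
with values in $L$, so it depends on finitely many coordinates. Let us pass to
the chain of blocks of a suitable length. This does not change the traces of
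the powers of the transition matrix, and hence its nonzero eigenvalues. Now
$d(\omega)=d_{\omega_0}$, and since $\tilde h$ is bounded
\begin{equation}\label{series}
\pi_u\tilde h(\omega)=\sum_{k\ge0}A^{-k-1}\pi_ud_{\omega_k},\qquad
\pi_s\tilde h(\omega)=-\sum_{k<0}A^{-k-1}\pi_sd_{\omega_k}.
\end{equation}
The two series are independent given the initial vertex $i$ of $\omega_0$. We
take for $\alpha_i$ the conditional law of the first, and for $\beta_i$ the
conditional law of the second multiplied by the probability of $i$.
\end{Proof}

\section{Relations between the rectangles}

In this Section and the next we fix a Markov decomposition. The unstable sides
of the rectangles may satisfy finite linear relations with their translates. We
show that every relation which they fail to satisfy forces a relation between
the stable sides. The reason is that a large ball has a small boundary.

\begin{lemma}\label{independent}
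Let $\alpha_1,\dots,\alpha_r$ and $\gamma_1,\dots,\gamma_r$ be compactly supported
complex measures on $E^u$ and on $E^s$. Suppose that the translates
$\alpha_a+\pi_ul$, $1\le a\le r$, $l\in L$, are linearly independent, and that
$\sum_a\alpha_a\times\gamma_a$ projects to the zero measure on $\T^n$. Then all
$\gamma_a$ vanish.
\end{lemma}
\begin{Proof}
Compactly supported measures have entire Fourier transforms. So convolution with
a nonzero continuous function of compact support is injective on them, and we
can replace $\alpha_a,\gamma_a$ by continuous functions $f_a,g_a$. Let these be
supported in the balls of radius $\rho$ about the origin, where $\rho$ is large
compared with a fundamental cell of $L$. We have
\[
\sum_{a,l}g_a(z'-\pi_sl)\,f_a(z-\pi_ul)=0,\qquad z\in E^u,\ z'\in E^s .
\]
Let $\mathcal K$ be the linear span of the arrays
$\kappa_{a,l}=g_a(z'-\pi_sl)$ with $|z'|\le2\rho$. Every $\kappa\in\mathcal K$
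vanishes for $|\pi_sl|>3\rho$, and satisfies
\begin{equation}\label{infinite}
\sum_{a,l}\kappa_{a,l}\,f_a(z-\pi_ul)=0,\qquad z\in E^u .
\end{equation}

Suppose that $g_1\ne0$. The functions $g_1(\,\cdot-\pi_sl)$ with
$|\pi_sl|\le\rho$ are supported in the ball of radius $2\rho$. They are linearly
independent, being different translates of one compactly supported function.
Hence for large $t$ the restrictions of the arrays of $\mathcal K$ to
$|\pi_ul|\le t$ form a space of dimension at least $ct^u$, with $c>0$. On the
other hand the shell
\[
|\pi_sl|\le3\rho,\qquad t-2\rho<|\pi_ul|\le t
\]
contains $O(t^{u-1})$ points of $L$. So there is $\kappa\in\mathcal K$ which
vanishes on the shell, but not on all of $|\pi_ul|\le t-2\rho$.

Let us keep in \eqref{infinite} only the terms with $|\pi_ul|\le t-2\rho$. This
finite sum is zero for $|z|>t-\rho$, and for $|z|\le t-\rho$ it equals the full
sum. Thus it vanishes identically, contrary to the independence.
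\end{Proof}

We now pass to Fourier transforms. The complex linear forms $\xi$ on $\R^n$ split
uniquely as $\xi=x+y$, where $x$ belongs to the space $X$ of forms vanishing on
$E^s$, and $y$ to the space $Y$ of forms vanishing on $E^u$. We put
$T\xi=\xi\circ A$. We identify the group ring $\cR=\C[L]$ with the ring of finite
sums $\sum_lr_le^{\xi(l)}$. A nonzero element of $\cR$ has nonzero restrictions
to $X$ and to $Y$. Let
\[
F_i(x)=\int e^{x(z)}d\alpha_i(z),\quad
G_i(y)=\int e^{-y(z)}d\beta_i(z),\quad
B_{ij}(\xi)=\sum_{e:i\to j}p_e\,e^{\xi(d_e)} .
\]
We treat $F$ as a column and $G$ as a row. Note that $B(0)=P$. Condition (a)
says that $G(0)F(0)=1$ and
\begin{equation}\label{orthogonal}
G(-y)F(x)=0\quad\text{if}\quad x+y\ne0\ \text{ and }\ (x+y)(L)\subset2\pi i\Z .
\end{equation}
Condition (b) says that $F(Tx)=B(x)F(x)$. For functions $f$ and columns $v$ we
define
\[
\tau f=f\circ T^{-1},\qquad \Phi v=(Bv)\circ T^{-1}.
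\]
Then $\Phi(fv)=\tau(f)\Phi v$, and $\Phi F=F$ on $X$.

A row $w\in\cR^N$ is a {\it relation} if $wF=0$ on $X$. Let $V\subset\cR^N$ be
the module of the columns $v$ such that $wv=0$ for every relation $w$.

\begin{proposition}\label{subspace}
We have $\Phi V\subset V$, and $Gv=0$ on $Y$ for every $v\in V$. Moreover there
are $v_1,\dots,v_r\in V$ and a nonzero $q\in\cR$ such that, after renumbering the
states,
\begin{equation}\label{span}
qF=v_1F_1+\dots+v_rF_r\quad\text{on } X .
\end{equation}
\end{proposition}
\begin{Proof}
If $w$ is a relation then so is $(w\circ T)B$. This gives $\Phi V\subset V$.

Let $F_1,\dots,F_r$ be a maximal set of components of $F$ linearly independent
over $\cR$. Then \eqref{span} holds with some $q\neq0$ and $v_a\in\cR^N$. After
multiplying it by $e^{\xi(l)}-1$, $l\ne0$, we can assume that $q(0)=0$. For a
relation $w$ we get $\sum_a(wv_a)F_a=0$, so $wv_a=0$ and $v_a\in V$. Each of the
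$N$ lines of \eqref{span} is a relation. Applying these relations to $v\in V$ we
see that $qv$ is a combination of the $v_a$ with coefficients in $\cR$. So it is
enough to prove that $Gv_a=0$ on $Y$.

We have $(Gv_a)(-y)=\int e^{y(z)}d\gamma_a(z)$, where $\gamma_a$ is a finite
combination of translates of the $\beta_i$. If $(x+y)(L)\subset2\pi i\Z$, then
$f(x)=f(-y)$ for every $f\in\cR$. Hence
\[
\sum_a(Gv_a)(-y)\,F_a(x)=q(x)\,G(-y)F(x)=0,
\]
by \eqref{orthogonal} and $q(0)=0$. These numbers are the Fourier coefficients of
the projection of $\sum_{a\le r}\alpha_a\times\gamma_a$ to the torus. By
Lemma~\ref{independent} all $\gamma_a$ vanish.
\end{Proof}

\section{Hyperbolic toral automorphism and its module}

\begin{definition}\rm
The automorphism $A$ is {\it totally irreducible} if all its powers $A^k$,
$k\ge1$, have characteristic polynomials irreducible over $\Q$.
\end{definition}

We assume in this Section that $A$ is totally irreducible. Bergman proved in
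\cite{Bg} that if a nonzero ideal of $\C[\Z^n]$ has infinite codimension, then a
finite index subgroup of its stabilizer in $GL(n,\Z)$ preserves a nonzero proper
rational subspace. So every nonzero $\tau$-invariant ideal of $\cR$ has finite
codimension.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $A$, the first $u$ of them
expanding. We choose coordinates $\xi_k$ with $\xi_k\circ T=\mu_k\xi_k$, and put
\[
\cO=\C[[\xi_1,\dots,\xi_n]],\quad \fx=(\xi_1,\dots,\xi_u),\quad
\fy=(\xi_{u+1},\dots,\xi_n),\quad\fm=\fx+\fy .
\]
Thus $\fy$ is the ideal of $X$, and $\fx$ is the ideal of $Y$. Taylor expansion
embeds $\cR$ in $\cO$. The maps $\tau$ and $\Phi$ extend to $\cO$ and $\cO^N$,
and $\tau\xi_k=\mu_k^{-1}\xi_k$. A $\C$-linear map of an $\cO$-module is
{\it semilinear} if it satisfies $\Phi(fv)=\tau(f)\Phi v$.

\begin{proposition}\label{module}
There is a quotient $M$ of $\cO^N$ on which $\Phi$ induces a bijection, with the
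following properties.

{\rm(i)} The localization $M_\fp$ is free for every prime ideal $\fp\ne\fm$.

{\rm(ii)} There is an element $\bar F\in M/\fy M$ which is fixed by $\Phi$ and
annihilated by a power of $\fm$.

{\rm(iii)} There is an $\cO$-linear map $\bar G:M\to\cO/\fx$ such that the
induced map $M/\fy M\to\C$ takes $\bar F$ to $1$.
\end{proposition}
\begin{Proof}
Let $W=\cO^N/\cO V$. By Proposition~\ref{subspace} the map $\Phi$ acts on $W$.
Each finite dimensional space $W/\fm^kW$ splits into a part on which $\Phi$ is
nilpotent and a part on which it is bijective. These are the kernel and the
image of a high power of $\Phi$, so by semilinearity they are submodules. The
splittings for different $k$ are compatible, and in the limit we get
$W=W_0\oplus M$. Here $\Phi$ is bijective on $M$, and nilpotent on each
$W_0/\fm^kW_0$. We regard $M$ also as the quotient $W/W_0$.

The primes $\fp$ for which $M_\fp$ is not free form a closed set. Let
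$\mathfrak a\subset\cO$ be its radical ideal. Since $\Phi$ is a semilinear
bijection of $M$, we have $\tau\mathfrak a=\mathfrak a$. The finitely generated
$\cR$-module $\cR^N/V$ becomes free when some nonzero $q'\in\cR$ is inverted.
Then so does $W$, and its direct summand $M$ is free at every prime not
containing $q'$. Hence $q'\in\mathfrak a$, and $\mathfrak a\cap\cR$ is a nonzero
invariant ideal. By Bergman's theorem it has finite codimension. For each $l\in L$
it therefore contains a nonzero polynomial in $e^{\xi(l)}$, which in $\cO$ is a
unit times a power of $\xi(l)$. So $\mathfrak a\supset\fm$, which is (i).

The Taylor series of $F$ defines an element $\bar F$ of $W/\fy W$. It is fixed by
$\Phi$, so it lies in $M/\fy M$. By \eqref{span} we have $q\bar F=0$, and
$q\notin\fy$. At a prime $\fp\supset\fy$ other than $\fm$, the module $M/\fy M$ is
free over the domain $(\cO/\fy)_\fp$. So $\bar F$ vanishes at all such primes,
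which is (ii).

Finally, by Proposition~\ref{subspace} the map $v\mapsto Gv$ from $\cO^N$ to
$\cO/\fx$ factors through $W$. Its restriction $\bar G$ to $M$ satisfies (iii),
because $G(0)F(0)=1$.
\end{Proof}

We will study $M$ through its local cohomology $H^i=H^i_\fm$, for which we refer
to \cite[\S3.5]{B-H}. For a finitely generated module $Z$, the space $H^0(Z)$
consists of the elements annihilated by a power of $\fm$. Each $H^i(Z)$ is
Artinian, and so it is the union of the finite dimensional subspaces annihilated
by the ideals $\fm^k$. A semilinear map of $Z$ acts on $H^i(Z)$ and preserves
these subspaces. Modules of finite length have no cohomology in positive degrees,
and $\C[[y_1,\dots,y_i]]$ has cohomology only in degree $i$.

\begin{lemma}\label{connecting}
Let $Z$ be a finitely generated module with a semilinear map $\Phi$. Let
$f\in\cO$ satisfy $\tau f=\gamma f$, and suppose that the kernel of $f$ in $Z$
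has finite length. Then for $i\ge0$ there is an exact sequence, natural in $Z$,
\[
H^i(Z)\longrightarrow H^i(Z/fZ)\stackrel{\delta}{\longrightarrow}
H^{i+1}(Z)\stackrel{f}{\longrightarrow}H^{i+1}(Z),
\]
and $\delta\Phi=\gamma\,\Phi\delta$. If $c$ is an eigenvalue of $\Phi$ on
$H^{i+1}(Z)$ with an eigenvector annihilated by $f$, then $c\gamma$ is an
eigenvalue of $\Phi$ on $H^i(Z/fZ)$.
\end{lemma}
\begin{Proof}
We use the long exact sequence of
$0\to Z/\ker f\stackrel{f}{\to}Z\to Z/fZ\to0$, and the equality
$H^{i+1}(Z/\ker f)=H^{i+1}(Z)$. The maps $\gamma\Phi,\Phi,\Phi$ of the three
terms commute with the arrows, which gives the formula for $\delta$. The
eigenvector lies in the image under $\delta$ of a finite dimensional invariant
subspace, and the last claim follows.
\end{Proof}

\section{Eigenvalues of the transition matrix}

\begin{theorem}\label{spectrum}
Let $A$ be totally irreducible, and let $P$ be the transition matrix of a Markov
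decomposition. For any sets $K\subset\{1,\dots,u\}$ and
$K'\subset\{u+1,\dots,n\}$ with the same number of elements, there are positive
integers $a_k,b_k$ such that
\[
\prod_{k\in K'}\mu_k^{b_k}\prod_{k\in K}\mu_k^{-a_k}
\]
is an eigenvalue of $P$.
\end{theorem}
\begin{Proof}
For empty sets this is the eigenvalue $1$. Otherwise let $x_1,\dots,x_j$ be the
coordinates with indices in $K$, and $y_1,\dots,y_j$ those with indices in $K'$.
In this proof we denote the corresponding eigenvalues by $\mu_1,\dots,\mu_j$ and
$\nu_1,\dots,\nu_j$. Setting all other coordinates to zero, we get from $M$ a
module $M'$ over $\cO'=\C[[x_1,\dots,x_j,y_1,\dots,y_j]]$. It inherits $\Phi$,
$\bar F$, $\bar G$ and the properties (i)--(iii).

Powers of different variables form a regular sequence. So by (i) the hypothesis
of Lemma~\ref{connecting} holds whenever $f$ is a power of a variable, and $Z$ is
the quotient of $M'$ by powers of some other variables.

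We first go up in cohomology along the stable variables. Let
$Z_i=M'/(y_{i+1},\dots,y_j)M'$, so that $Z_j=M'$ and $Z_{i-1}=Z_i/y_iZ_i$. By
(ii) we have $\bar F\in H^0(Z_0)$. Let $\eta$ be its image under the maps
$\delta$,
\[
H^0(Z_0)\to H^1(Z_1)\to\dots\to H^j(M').
\]
Since $\tau y_i=\nu_i^{-1}y_i$, we have $\Phi\eta=\nu_1\cdots\nu_j\,\eta$. The map
$\bar G$ takes $Z_i$ to $\C[[y_1,\dots,y_i]]$, and so it takes this sequence to
\[
H^0(\C)\to H^1(\C[[y_1]])\to\dots\to H^j(\C[[y_1,\dots,y_j]]).
\]
Here all the maps are injective, because $H^{i-1}(\C[[y_1,\dots,y_i]])=0$. By
(iii) the element $\bar F$ goes to $1$. Hence $\eta\ne0$.

We now go down along the unstable variables. Some power $x_1^{m_1}$ annihilates
$\eta$. By Lemma~\ref{connecting} the number $\nu_1\cdots\nu_j\mu_1^{-m_1}$ is an
eigenvalue of $\Phi$ on $H^{j-1}(M'/x_1^{m_1}M')$. We take an eigenvector and a
power of $x_2$ which annihilates it, and we continue. After $j$ steps we find
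that
\[
c=\prod_{i=1}^j\nu_i\,\mu_i^{-m_i}
\]
is an eigenvalue of $\Phi$ on $H^0(Z)$, where
$Z=M'/(x_1^{m_1},\dots,x_j^{m_j})M'$.

For large $k$ the finite dimensional space $H^0(Z)$ embeds in $Z/\fm^kZ$. This is
a quotient of $\C^N\otimes\cO'/((x_1^{m_1},\dots,x_j^{m_j})+\fm^k)$. On the
associated graded space of the latter, $\Phi$ acts as $P\otimes\tau$. Therefore
\[
c=p\prod_{i=1}^j\mu_i^{-r_i}\nu_i^{-t_i},\qquad 0\le r_i<m_i,\quad t_i\ge0,
\]
for an eigenvalue $p$ of $P$. So $p=\prod_i\nu_i^{1+t_i}\mu_i^{-(m_i-r_i)}$.
\end{Proof}

Multiplicative relations between the eigenvalues of $A$ can make some of these
numbers equal. The following bound does not depend on such relations.

\begin{theorem}\label{linear}
If $A$ is totally irreducible, the transition matrix of every Markov
decomposition has at least $n$ nonzero eigenvalues, counted with multiplicity.
In particular every Markov partition has at least $n$ rectangles.
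\end{theorem}
\begin{Proof}
The space $M/\fm M$ is a quotient of $\C^N$ on which $P$ acts bijectively. So it
is enough to show that its dimension $r$ is at least $n$. By Nakayama's lemma
there is an exact sequence $0\to Z\to\cO^r\to M\to0$. By (i) it is an exact
sequence of vector bundles on $\mathrm{Spec}\,\cO\setminus\{\fm\}$. Let $X^*$ and
$Y^*$ be the subsets of this space defined by $\fy$ and by $\fx$. We lift $\bar F$
to $f\in\cO^r$, and $\bar G$ to $g:\cO^r\to\cO$. By (iii) $g(f)$ is a unit.

The section of $M$ defined by $f$ vanishes on $X^*$ by (ii), and it vanishes
nowhere on $Y^*$. Let $\fp$ be a minimal prime of its zero set. By Krull's
theorem the height of $\fp$ is at most the rank of $M$. On the other hand the
only prime containing $\fp+\fx$ is $\fm$, and $\fx$ has $u$ generators. So
$\dim\cO/\fp\le u$, and the rank of $M$ is at least $s$.

The restriction of $g$ to $Z$ is a section of the bundle dual to $Z$, and it
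vanishes on $Y^*$. It vanishes nowhere on $X^*$, because there $f$ lies in the
fiber of $Z$. By the same argument the rank of $Z$ is at least $u$. Hence
$r\ge s+u$.
\end{Proof}

For $w\in\Z^n$ we write $\mu^w=\mu_1^{w_1}\cdots\mu_n^{w_n}$. We denote by
$\one_J$ the indicator vector of a set $J$ of indices, and by $\one$ the vector
$(1,\dots,1)$.

\begin{definition}\rm
The automorphism $A$ is {\it non-resonant} if $\mu^w=1$ only for
$w\in\Z\one$.
\end{definition}

A non-resonant automorphism is totally irreducible, since a proper rational
factor of the characteristic polynomial of $A^k$ would give $\mu^{2k\one_J}=1$
for a nonempty proper subset $J$. Its powers are non-resonant as well.

Conversely, let the characteristic polynomial of $A$ be irreducible. The vectors
$w$ with $\mu^w=1$ span a proper subspace of $\Q^n$, which contains $\one$ and is
invariant under the Galois group. So $A$ is non-resonant if the group acts
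irreducibly on $\Q^n/\Q\one$. This is the case when the group is doubly
transitive, and also whenever $n$ is prime.

\begin{theorem}\label{binomial}
If $A$ is non-resonant, the transition matrix of every Markov decomposition has
at least $\binom nu$ different nonzero eigenvalues. In particular every Markov
partition has at least $\binom nu$ rectangles.
\end{theorem}
\begin{Proof}
Let $I=\{1,\dots,u\}$, so that $\lambda=\epsilon\mu^{\one_I}$. For a set $J$ of $u$
indices we apply Theorem~\ref{spectrum} to $K=I\setminus J$ and
$K'=J\setminus I$. We get an eigenvalue $\epsilon\mu^{w}$ of $\lambda P$, where
$w=w(J)$ satisfies
\begin{equation}\label{orthant}
\{k: w_k>0\}=J,\qquad w_k=1\ \text{ on } J\cap I,\qquad
w_k=0\ \text{ outside } J\cup I .
\end{equation}
If $\mu^w=\mu^{w'}$, then $w-w'\in\Z\one$. So one of the sets $\{k:w_k>0\}$ and
$\{k:w'_k>0\}$ contains the other, and if both have $u$ elements they are equal.
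Hence different sets $J$ give different eigenvalues.
\end{Proof}

The next theorem extends the result of Snavely, over the rationals, to all
dimensions and to rectangles of any shape.

\begin{theorem}\label{rigid}
If $A$ is non-resonant and a Markov partition has exactly $\binom nu$ rectangles,
then its connectivity matrix $C$ is conjugate over $\Q$ to $\epsilon\wedge^uA$.
\end{theorem}
\begin{Proof}
The numbers $\epsilon\mu^{w(J)}$ are now all the eigenvalues of $C$, and they are
simple. It is enough to show that $w(J)=\one_J$.

Let us fix $J$. The Galois group permutes the indices transitively, and it
preserves the spectrum of the integer matrix $C$. Applying its element $g$ to the
eigenvalue attached to $g^{-1}J$, we get an eigenvalue $\epsilon\mu^{w^g}$. The
vector $w^g$ satisfies \eqref{orthant} with $gI$ in place of $I$. By the argument
in the previous proof this eigenvalue can only be $\epsilon\mu^{w(J)}$, so
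$w^g-w(J)\in\Z\one$.

There is $g$ for which $J\cap gI$ is nonempty and $J\cup gI$ misses some index.
Indeed, if $u\le s$ we choose $gI$ to meet $J$, and if $u>s$ we choose it to miss
an index outside $J$. This $w^g$ has an entry $1$ in $J$ and an entry $0$ outside
$J$. So no other vector of $w^g+\Z\one$ is positive exactly on $J$. It follows
that $w^g=w(J)$ for all $g$. By transitivity each $k\in J$ lies in some $gI$, and
each $k\notin J$ lies outside some $gI$. Hence $w(J)=\one_J$.
\end{Proof}

\section{Markov partitions with $\binom nu$ rectangles}\label{construction}

It remains to show that the bound is sharp. The partitions below are of the kind
introduced by Manning, \cite{M}. We give a complete proof, since we need them for
small Galois groups as well.

\begin{definition}\rm
A basis of $\R^n$ is {\it positive} if in this basis all principal $u\times u$
minors of the projection $\pi_u$ are positive.
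\end{definition}

For $n=2$ the bases of the bi-fan of \cite{S-W} are positive.

\begin{proposition}\label{build}
Let $A$ be hyperbolic, and suppose that $L$ has a positive basis. Then for every
large even $k$ the automorphism $D=A^k$ has a Markov partition with $\binom nu$
rectangles, each of them the closure of its interior.
\end{proposition}
\begin{Proof}
The basis defines a tiling of $\R^n$ by cubes. Its translate by half the sum of
the basis vectors is the dual tiling. Each $i$-face $c$ crosses one dual
$(n-i)$-face $c^*$, which we orient so that the intersection number $c\cdot c^*$
is $1$. The $u$-faces are the translates of $\binom nu$ faces $c_J$. We orient
them so that $\pi_u$ preserves their orientation, and we orient $E^s$ so that
$E^u\cdot E^s=1$.

Let $\ell_J>0$ and $m_J$ be the signed volumes of $\pi_uc_J$ and $\pi_sc_J^*$. The
matrix $\wedge^u\pi_u$ has the entries $m_{J'}\ell_J$. So $m_J>0$ by the
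positivity of the basis, and $\sum_J\ell_Jm_J=1$. For even $k\to\infty$ we have
\[
\lambda^{-k}\wedge^uD\to\wedge^u\pi_u,\qquad
\lambda^{-k}\wedge^{u\pm1}D\to0 .
\]
In particular $\wedge^uD$ is a positive matrix for large even $k$.

Let $f$ be the composition of $D$ with a generic translation, and let
\[
\Theta c=\sum_{c'}(fc\cdot c'^*)\,c' .
\]
This is a chain map of the cubical complex, it takes vertices to vertices, and
$\Theta(c+l)=\Theta c+Dl$. For an $i$-face $c$, all intersections of $fc$ with
the translates of a given dual $(n-i)$-face have the same sign. Their signed
number is the corresponding entry of $\wedge^iD$. Hence
\[
\Theta c_J=\sum_{e:J\to J'}(c_{J'}+d_e),\qquad d_e\in L,
\]
for a graph whose matrix $C$ is the transpose of $\wedge^uD$. Further, let $|c|$
be the sum of the absolute values of the coefficients of a chain. For large $k$
there is $\theta<1$ such that $|\Theta c|\le\theta\lambda^k|c|$ for all
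$(u-1)$-chains.

For a piecewise linear $u$-chain $c$ in $\R^n$ let $[c]:E^u\to\Z$ be the degree
of its projection. It is defined almost everywhere, and it vanishes if $c$ is a
boundary. The group $L$ acts freely on the faces and $\R^n$ is contractible. So
the chain maps $\Theta$ and $D$ are equivariantly homotopic,
$\Theta-D=\partial h+h\partial$, where $h$ takes values in piecewise linear
chains. Thus
\[
\|[\Theta c]-[Dc]\|_{L^1}=\|[h\partial c]\|_{L^1}\le \mathrm{const}\,|\partial c| .
\]
We apply this to $\Theta^mc$. It shows that the consecutive terms of the sequence
$[\Theta^mc]\circ D^m$ differ by $O(\theta^m)$ in $L^1$. Let $\phi_c$ be the
limit. It is integer valued, has bounded support, and depends linearly and
equivariantly on $c$. It vanishes if $c$ is a boundary, and
$\phi_c\circ D^{-1}=\phi_{\Theta c}$. For $c=c_J$ it is nonnegative with the
integral $\ell_J$.

We repeat this for $f^{-1}$, the dual tiling and $\pi_s$. The chain map is now
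the transpose of $\Theta$, and on the dual $(s-1)$-faces it is controlled by
$\wedge^{u+1}D$. We get functions $\psi_{c^*}$ on $E^s$ with the same properties,
and with the integrals $m_J$.

We claim that, summing over all $u$-faces,
\begin{equation}\label{tiling}
\sum_c\phi_c(z)\,\psi_{c^*}(z')=1\quad\text{for almost all }
(z,z')\in E^u\times E^s .
\end{equation}
The sum is $L$-periodic and its mean is $\sum\ell_Jm_J=1$. Let $x+y\neq0$ take
$L$ into $2\pi i\Z$. The corresponding Fourier coefficient is
$\sum_Ja(c_J)\,b(c_J)$, where
\[
a(c)=\int e^{x(z)}\phi_c(z)\,dz,\qquad b(c)=\int e^{y(z')}\psi_{c^*}(z')\,dz' .
\]
Since $\phi$ and $\psi$ vanish on boundaries, $a$ is a cocycle and $\sum_cb(c)c$
is an infinite cycle. Under translations they are multiplied by the character
$\chi(l)=e^{x(l)}$ and by its inverse. This character is nontrivial, because by
hyperbolicity no nonzero form in $X$ or in $Y$ takes $L$ into $2\pi i\Z$. The
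cohomology of the torus with coefficients twisted by a nontrivial character is
zero. So $a$ is a twisted coboundary, and its pairing with the twisted cycle $b$
vanishes. This proves \eqref{tiling}.

All functions in \eqref{tiling} are nonnegative, integer valued and nonzero.
Hence $\phi_{c_J}$ and $\psi_{c_J^*}$ are the indicators of sets whose products
tile. The identity $\phi_c\circ D^{-1}=\phi_{\Theta c}$ and its dual are the two
conditions of Definition~\ref{partition}, up to null sets.

Let $U_J$ be the closed support of $\phi_{c_J}$. Then
$DU_J=\bigcup_e(U_{J'}+\pi_ud_e)$, and so
$\lambda^k|U_J|\le\sum_{J'}C_{JJ'}|U_{J'}|$. By the Perron--Frobenius theorem
these are equalities, and $|U_J|$ is proportional to $\ell_J$. So the indicators
of the $U_J$ satisfy the same equations as the $\phi_{c_J}$. A compactly
supported integrable solution is determined by its integrals, since $D^{-1}$
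contracts $E^u$. Hence $\phi_{c_J}$ is proportional to the indicator of $U_J$,
and therefore equal to it. In the same way we get compact sets $S_J$.

The translates of the compact rectangles cover $\R^n$, so one of them has
interior points. As $C$ is positive, each $U_J$ and each $S_J$ contains small
copies of the respective side of this rectangle near every one of its points. So
it is the closure of its interior.
\end{Proof}

\begin{proposition}\label{basis}
For every hyperbolic $A$ some finite index sublattice of $L$ has a positive
basis. If the characteristic polynomial is irreducible and $\lambda$ is not
quadratic, then $L$ itself has one.
\end{proposition}
\begin{Proof}
We choose a scalar product with $E^u\perp E^s$. In an orthonormal basis the
principal minors of $\pi_u$ are the squares of the Pl\"ucker coordinates of
$E^u$, so a generic orthonormal basis is positive. Positivity is an open
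condition, and it is not affected by rescaling the basis vectors. So there is a
positive basis consisting of vectors of $L$.

For the second claim let $L=\Z^n$ and $H=SL(E^u)\times SL(E^s)$. The group $H$
commutes with $\pi_u$, so it preserves the open set of positive bases. Hence it
is enough to show that $H\cdot SL(n,\Z)$ is dense in $SL(n,\R)$. Now $H$ is
generated by unipotent one-parameter subgroups. By Ratner's theorem, \cite{R},
and \cite[Proposition 3.2]{Sh}, the closure of this set is $H'\cdot SL(n,\Z)$,
where $H'$ is the identity component of the real points of the smallest algebraic
$\Q$-group containing $H$.

In an eigenbasis of $A$, the complexified Lie algebra of $H'$ contains the
elementary matrices $E_{ik}$ for $i\ne k$ in the same part of the partition
$\{I,I^c\}$, where $I=\{1,\dots,u\}$. Being defined over $\Q$, it has this
property for all Galois conjugates of the partition. Since $\lambda$ is not
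quadratic, some conjugate differs from $\{I,I^c\}$, and so it has a part meeting
both $I$ and $I^c$. These elementary matrices generate $\mathfrak{sl}_n$, and
$H'=SL(n,\R)$.
\end{Proof}

A finite index sublattice is preserved by some power of $A$. Combining the last
two propositions with Theorem~\ref{binomial} we obtain

\begin{theorem}\label{exact}
Let $A$ be non-resonant. If $n=2$, or if $\lambda$ is not quadratic, then for
every large even $k$ the least number of rectangles in a Markov partition of
$A^k$ is exactly $\binom nu$. In the remaining case this holds for a power of $A$
acting on a finite cover of the torus.
\end{theorem}

A partition of a finite cover projects to a Markov decomposition of $\T^n$ with
the same number of states. So for decompositions the bound is attained by a power
of $A$ without any exception.

\section{Codings of toral automorphisms}

Let us first record what our results say about shifts of finite type.

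\begin{corollary}\label{factor}
Suppose that the shift of finite type given by an irreducible matrix $C$ with the
spectral radius $\lambda$ factors continuously onto $A$. If $A$ is totally
irreducible then $C$ has at least $n$ nonzero eigenvalues, counted with
multiplicity. If $A$ is non-resonant it has at least $\binom nu$ different ones.
\end{corollary}
\begin{Proof}
The Haar measure lifts to an invariant measure of entropy at least $\log\lambda$.
This must be the unique measure of maximal entropy of the shift, which is a
Markov chain with the transition matrix conjugate to $C/\lambda$. So the factor
map is a coding, and we apply Proposition~\ref{coding} and
Theorems~\ref{linear} and~\ref{binomial}.
\end{Proof}

For example, let $\varphi,\varphi'=(1\pm\sqrt5)/2$, and let $A$ be the companion
matrix of
\[
t^4-t^3-5t^2-3t-1=(t^2-\varphi t-\varphi^3)(t^2-\varphi' t-\varphi'^3).
\]
The first factor has the roots $\mu_1\approx3.02$ and $\mu_2\approx-1.40$. The
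second has two non-real roots inside the unit circle. So the polynomial is
irreducible, and a Galois conjugate of the complex conjugation exchanges $\mu_1$
and $\mu_2$ and fixes the other roots. If $\mu^w=1$, this gives $w_1=w_2$. By
Galois symmetry $w_3=w_4$, and taking absolute values we get $w_1=w_3$. Thus $A$
is non-resonant, and each of its Markov partitions has at least $6$ rectangles.
But $\lambda=2+\sqrt5$ is the spectral radius of
$\left[\begin{array}{rr}4&1\\1&0\end{array}\right]$. The mixing shift given by
this matrix has the entropy of $A$, and it does not factor onto $A$.

The gap between our bound and the degree of $\lambda$ can be exponentially large.
Take a cyclic number field of odd prime degree $n$. By Dirichlet's theorem it has
a unit with exactly $u=(n-1)/2$ conjugates outside the unit circle.
Multiplication by this unit is a non-resonant hyperbolic automorphism, and
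$\lambda$ has degree $n$. By Theorem~\ref{exact} the least number of rectangles
for its large even powers is $\binom n{(n-1)/2}$.

Some restriction on resonances is necessary. The product of $g$ Berg partitions
is a Markov partition of $\T^{2g}$ with $2^g$ rectangles, which is less than
$\binom{2g}g$ for $g\ge2$. Still, a coding of $A$ is also a coding of each of its
quotient tori, and in this way our results apply to all hyperbolic automorphisms.

\begin{corollary}\label{bernoulli}
No hyperbolic toral automorphism, with its Haar measure, is a continuous factor
of a Bernoulli scheme with finitely many symbols.
\end{corollary}
\begin{Proof}
Among the nontrivial quotient tori on which some power $A^k$ acts, we take one of
the least dimension. There $A^k$ is hyperbolic and totally irreducible. Grouping
the symbols in blocks of length $k$, we would get a coding of this quotient by a
chain with one vertex. This contradicts Proposition~\ref{coding} and
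Theorem~\ref{linear}.
\end{Proof}

Let us finally draw a consequence for infinite convolutions. Let $d_k$ be
independent, identically distributed vectors taking finitely many values in $L$.
Then the law of $\sum_{k\ge0}A^{-k-1}\pi_ud_k$ is singular. Otherwise it would be
absolutely continuous, by the law of pure types, \cite{J-W}. The formulas
\eqref{series} define a continuous equivariant map of the Bernoulli scheme to the
torus. The Fourier coefficients of the image measure are constant along the
orbits of $T$, and by the Riemann--Lebesgue lemma they would tend to zero along
every nonzero orbit. So the image would be the Haar measure, contrary to
Corollary~\ref{bernoulli}. For Pisot units and the digits $\pm1$ this is the
theorem of Erd\H os, \cite{E}. Pisot numbers with integer digits were treated by
Dai, Feng and Wang, \cite{D-F-W}.

\end{document}
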